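\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathcal N}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\ol}{\overline}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumptions}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Beilinson-Hodge conjecture for products]
{A short proof of the relative Beilinson-Hodge theorem for products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
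Let $S$ and $X$ be smooth complex projective varieties, and $\eta$ the generic
point of $S$. Assuming the Hodge conjecture and conjectures of Bloch-Beilinson
type, de Jeu, Lewis and Patel showed that every Hodge class in
$H^{2r-1}(X_\eta,\Q(r))$ comes from $\CH^r(X_\eta,1;\Q)$, provided that $S$ is a
product of curves or has only algebraic cohomology outside the middle degree.
We give one short proof, under the same conjectures, which works for every $S$.
It consists in restricting to a single linear section of $S$. We also shorten
the proof of their unconditional theorem over a product of two curves.
\end{abstract}

\maketitle

\section{Introduction}

A question of Kang and Lewis~\cite{KL} led de Jeu, Lewis and Patel to the
following conjecture, which we state over $\C$.

\begin{conj}[{\cite[Conjecture~1.1]{dJLP}}]\label{MC}
Let $\mathcal X\to\mathcal S$ be a smooth proper morphism between smooth
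quasi-projective varieties, with generic fibre $\mathcal X_\eta$. For all
$r,m\ge0$ the cycle class map
\[
\cl_{r,m}:\CH^r(\mathcal X_\eta,m;\Q)\to
\hom_{\MHS}\big(\Q(0),H^{2r-m}(\mathcal X_\eta,\Q(r))\big)
\]
is onto.
\end{conj}

Their main results concern $m=1$ and the projection $S\times X\to S$, with $S$
and $X$ smooth and projective. From three general conjectures, listed in
Assumptions~\ref{ASS} below, they deduce Conjecture~\ref{MC} in two cases:
\begin{enumerate}
\item[(A)] $H^i(S,\Q)$ is spanned by algebraic classes for all $i\ne\dim S$,
and in particular is zero for odd $i\neq\dim S$ \cite[Theorem~6.7]{dJLP};
\item[(B)] $S$ is a product of curves \cite[Theorem~6.11]{dJLP}.
\end{enumerate}
In each case they write down a Chow-K\"unneth decomposition of $S$ and examine
its terms one at a time. Case (B) also needs an induction in which curves are
transferred from the base to the fibre.

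Under the same assumptions we prove the conclusion for every $S$. The proof has
no Chow-K\"unneth decomposition, no case analysis and no induction on the base.
Here is the idea. Let $U\subset S$ be affine and open, and let $\alpha$ be a
Hodge class in $H^\ell(U)\otimes H^{2r-1-\ell}(X)(r)$. The obstruction to
lifting $\alpha$ is a cycle on $S\times X$ with zero Abel-Jacobi invariant, so it
is controlled by the groups $H^a(S)$ with $a\le\ell-1$. These groups inject into
the cohomology of a linear section $Y\subset S$ of dimension $\ell-1$, and hence
the obstruction can be recovered from its restriction to $Y\times X$. But there
it is trivial, because $H^\ell(U\cap Y)=0$.

The main result is Theorem~\ref{MT}. The paper \cite{dJLP} also contains an
unconditional theorem over a product of two affine curves. We reprove it as
Theorem~\ref{TC}, by a weight argument independent of the rest.

\section{Notation}

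\noindent$\bullet$ Varieties are complex. Cohomology, Chow groups and Bloch's
higher Chow groups $\CH^r(-,m)$ \cite{Bl1} have rational coefficients from now
on.

\medskip
\noindent$\bullet$ If $H$ is a mixed Hodge structure, then
$\Gamma H=\hom_{\MHS}(\Q(0),H)$ is its space of Hodge classes, and
$J(H)=\Ext^1_{\MHS}(\Q(0),H)$. The word \emph{semisimplicity} refers to the
category of polarizable pure Hodge structures.

\medskip
\noindent$\bullet$ Let $Z$ be smooth, projective and equidimensional, and let
$A\subset Z$ be closed. Put $\CH^r_A(Z)=\CH_{\dim Z-r}(A)$. For
$z\in\CH^r_A(Z)$ we write
\[
[z]\in H^{2r}_A(Z)(r),\qquad \ol z\in\CH^r(Z)
\]
for its cohomology class \emph{with support} and its image in the Chow group
of $Z$. The kernel of the Abel-Jacobi map
$AJ:\CH^r_{\hom}(Z)\to J(H^{2r-1}(Z)(r))$ is written $\CH^r_{AJ}(Z)$.

\medskip
\noindent$\bullet$ A correspondence \emph{of degree zero} from $T$ to $T'$ is a
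cycle class of dimension $\dim T'$ on $T\times T'$. It preserves codimension and
cohomological degree. The exterior product of correspondences is written
$\otimes$.

\medskip
\noindent$\bullet$ We fix $r\ge1$ and connected smooth projective varieties $S$
and $X$, and let $\eta$ be the generic point of $S$. The groups
$\CH^r(X_\eta,1)$ and $\Gamma H^{2r-1}(X_\eta)(r)$ are the direct limits of the
corresponding groups of $U\times X$, over the dense open sets $U\subset S$.

\section{What is known}\label{known}

We use four standard facts about $A\subset Z$ as above.

\medskip
\noindent(F1) \emph{Localization} (\cite{Bl1}, \cite{Bl2},
\cite[\S\S8--9]{Ja1}). The sequences
\begin{gather*}
\CH^r(Z\setminus A,1)\xrightarrow{\partial}\CH^r_A(Z)\to\CH^r(Z),\\
H^{2r-1}(Z)(r)\to H^{2r-1}(Z\setminus A)(r)\xrightarrow{\partial}
H^{2r}_A(Z)(r)\to H^{2r}(Z)(r)
\end{gather*}
are exact, and compatible under the cycle class maps.

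\medskip
\noindent(F2) \emph{Abel-Jacobi invariants} (\cite[\S9]{Ja1}). The map $AJ$
commutes with correspondences. Let $H=H^{2r-1}(Z)(r)$, and let $K\subset H$ be
the image of $H^{2r-1}_A(Z)(r)$. If $z\in\CH^r_A(Z)$ and $\ol z$ is
null-homologous, then the image of $AJ(\ol z)$ in $J(H/K)$ is, up to sign, the
pullback along $[z]$ of the extension
\[
0\to H/K\to H^{2r-1}(Z\setminus A)(r)\to\operatorname{im}\partial\to0 .
\]

\medskip
\noindent(F3) \emph{Weights} (\cite[8.2.5, 8.2.8]{De} and duality). Let $A$ be a
divisor, and $g:\tilde A\to Z$ the disjoint union of resolutions of its
components. The image of $g_*:H^{k-2}(\tilde A)(-1)\to H^k_A(Z)$ is
$W_kH^k_A(Z)$. The source and target of this map have the same image in
$H^k(Z)$.

\medskip
\noindent(F4) \emph{Supports} (\cite[\S\S8.1, 19.1, 19.2]{Fu}). For smooth
projective varieties, pullback, intersection product and pushforward are defined
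on Chow groups with support and on cohomology with support, and they commute
with $z\mapsto[z]$. The supports change by inverse image, intersection and
image, respectively.

\medskip
For $T$ smooth, projective and equidimensional, define the subgroup
\[
\N(T)=\big\{\ol z\ \big|\ z\in\CH^r_{E\times X}(T\times X),\
E\subset T\text{ closed and nowhere dense},\ [z]=0\big\}
\]
of $\CH^r(T\times X)$. This is the group $N^1_T\CH^r(T\times X)$ of \cite{KL}, a
relative form of the first step of Jannsen's coniveau filtration \cite{Ja2}.
Like \cite{dJLP}, we start from the following reduction. The statement and the
argument are due to Kang and Lewis \cite[Propositions 3.4 and 3.5]{KL}. We
include the proof for completeness.

\begin{prop}\label{RED}
Let $D\subset S$ be a divisor, $U=S\setminus D$, and
$\alpha\in\Gamma H^{2r-1}(U\times X)(r)$. Put $Z=S\times X$ and $A=D\times X$.
\begin{enumerate}
\item[(a)] If the Hodge conjecture holds, there is $z\in\CH^r_A(Z)$ with
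$[z]=\partial\alpha$ and $\ol z\in\CH^r_{AJ}(Z)$.
\item[(b)] If $z\in\CH^r_A(Z)$ satisfies $[z]=\partial\alpha$ and
$\ol z\in\N(S)$, then $\alpha$ lies in the image of $\cl_{r,1}$ after
shrinking~$U$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (F3) and semisimplicity, $\partial\alpha$ is the image of a Hodge class
on $\tilde A$. So $\partial\alpha=[z_0]$ for some $z_0\in\CH^r_A(Z)$, and
$\ol z_0$ is null-homologous by (F1). The class $\alpha$ splits the pulled-back
extension in (F2), so $AJ(\ol z_0)$ maps to zero in $J(H/K)$.

By (F3), $K=g_*H^{2r-3}(\tilde A)(r-1)$. Semisimplicity and the Hodge conjecture
therefore give $\sigma\in\CH^{\dim Z-1}(Z\times\tilde A)$ such that
$g_*\sigma_*:H\to H$ is the identity on $K$. Put
$z=z_0-g_*\sigma_*\ol z_0\in\CH^r_A(Z)$. Then $[z]=[z_0]$, because
$\sigma_*\ol z_0$ is null-homologous on $\tilde A$. Also
$AJ(\ol z)=(1-g_*\sigma_*)AJ(\ol z_0)=0$, because $1-g_*\sigma_*$ factors
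through $H/K$.

(b) After enlarging $D$, there is $z'\in\CH^r_A(Z)$ with $[z']=0$ and
$\ol{z'}=\ol z$. By (F1), $z-z'=\partial\xi$ for some
$\xi\in\CH^r(U\times X,1)$, and the Hodge class $\alpha-\cl_{r,1}(\xi)$ lies in
the image of $H^{2r-1}(Z)(r)$. That image is pure of weight $-1$, so
$\alpha=\cl_{r,1}(\xi)$.
\end{proof}

\section{Two curves and rigidity}

No conjecture is assumed in this section, and nothing in it is used later.

\begin{thm}[{\cite[Theorem~4.4]{dJLP}}]\label{TC}
For $j=1,2$, let $\ol C_j$ be a smooth projective curve and
$C_j\subsetneq\ol C_j$ a dense open subset. Suppose that no non-zero rational
sub-Hodge structure of $H^2(\ol C_1\times\ol C_2)$ lies in
$H^{2,0}\oplus H^{0,2}$. Then
\[
\cl_{2,1}:\CH^2(C_1\times C_2\times X,1)\to
\Gamma H^3(C_1\times C_2\times X)(2)
\]
is onto.
\end{thm}

The next lemma replaces the Mayer-Vietoris and Abel-Jacobi computations of
\cite{dJLP}. The comparison of Hodge types that follows it is theirs.

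\begin{lemma}\label{WT}
If $M\subset H$ are mixed Hodge structures and
$\Gamma\Gr^W_0H\subset\Gr^W_0M$, then $\Gamma H=\Gamma M$.
\end{lemma}

\begin{proof}
Any composite $\Q(0)\to H\to H/M$ is zero on $\Gr^W_0$, hence zero by
strictness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Put $H_j=H^1(C_j)(1)$. It contains $P_j=H^1(\ol C_j)(1)$, of weight $-1$, and
$R_j=H_j/P_j$ is a sum of copies of $\Q(0)$. Put also
\[
V=H^1(X),\qquad L=\Gamma H^2(X)(1),\qquad L_j=\Gamma(P_j\otimes V).
\]
By Abel's theorem, $\Gamma H_j$ is spanned by the classes of units on $C_j$. By
the Lefschetz $(1,1)$ theorem, $L$ and $L_j$ consist of classes of $\Q$-divisors
on $X$ and on $\ol C_j\times X$. The product of a unit and a divisor lies in
$\CH^2(-,1)$, and the class map respects products. So it suffices to show that
the Hodge classes of
\[
H^3(C_1\times C_2\times X)(2)=H^3(X)(2)\ \oplus\
\big((H_1\oplus H_2)\otimes H^2(X)(1)\big)\ \oplus\
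\big(H_1\otimes H_2\otimes V\big)
\]
are spanned by $\Gamma(H_1\oplus H_2)\otimes L$, $\Gamma H_1\otimes L_2$ and
$\Gamma H_2\otimes L_1$.

The first summand has weight $-1$, and so has no Hodge classes. For the second,
apply Lemma~\ref{WT} with $M=(H_1\oplus H_2)\otimes L$. In the third summand $H$,
consider $M_1=H_1\otimes L_2$ and $M_2=H_2\otimes L_1$, with the tensor factors
put in the right order. Since
\[
\Gamma\Gr^W_0H=(R_1\otimes L_2)\oplus(R_2\otimes L_1),
\]
the lemma gives $\Gamma H=\Gamma(M_1+M_2)$. We are done if $I=M_1\cap M_2$ is
zero, for then $\Gamma H=\Gamma M_1\oplus\Gamma M_2$.

Now $I=(P_1\otimes L_2)\cap(P_2\otimes L_1)$ inside $P_1\otimes P_2\otimes V$.
Mark the holomorphic and antiholomorphic parts of an $H^1$ by $'$ and $''$. Then
$L_j\subset(P_j'\otimes V'')\oplus(P_j''\otimes V')$, and so
\[
I\subset(P_1'\otimes P_2'\otimes V'')\oplus(P_1''\otimes P_2''\otimes V').
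\]
The image of the contraction $I\otimes V^\vee\to P_1\otimes P_2$ is thus, up to
a twist, a sub-Hodge structure of $H^2(\ol C_1\times\ol C_2)$ lying in
$H^{2,0}\oplus H^{0,2}$. It is zero by hypothesis, and therefore $I=0$.
\end{proof}

\section{Generalities}

The hypotheses of the main result are those of \cite[\S6]{dJLP}, where they
appear as Assumptions~5.1 and Conjecture~5.2.

\begin{ass}\label{ASS}
\leavevmode
\begin{enumerate}
\item[(i)] The Hodge conjecture holds.
\item[(ii)] For smooth projective varieties over $\ol\Q$, the map $AJ$ is
injective on null-homologous cycle classes defined over $\ol\Q$
(Bloch-Beilinson).
\item[(iii)] $\CH^r_{AJ}(Z)=F^2\CH^r(Z)$ for all smooth projective $Z$.
\end{enumerate}
\end{ass}

In (iii), $F^\bullet$ is the descending Bloch-Beilinson filtration, which exists
under (i) and (ii) by \cite{Le1}; see also \cite[\S4]{Le2}. We need the following
of its defining properties. Correspondences preserve $F^\bullet$, and
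$F^{r+1}\CH^r(Z)=0$. The action of a correspondence on $\Gr_F^\nu\CH^r(Z)$
depends only on its cohomology class, and the K\"unneth projector onto
$H^{2r-\nu}(Z)$ acts there as the identity.

Assumptions (ii) and (iii) enter only through the following familiar consequence
(compare the proof of \cite[Theorem~4.2]{KL}).

\begin{lemma}\label{NIL}
Under Assumptions~\ref{ASS}, let $\Phi$ be a correspondence of degree zero from
$Z$ to itself which kills $H^k(Z)$ for all $k\le 2r-2$. Then $(\Phi_*)^r$ kills
$\CH^r_{AJ}(Z)$.
\end{lemma}

\begin{proof}
Let $\nu\ge2$, and let $\delta$ be a cycle inducing the K\"unneth projector onto
$H^{2r-\nu}(Z)$. Then $\Phi\circ\delta$ is null-homologous, so
$\Phi_*=\Phi_*\delta_*=0$ on $\Gr_F^\nu\CH^r(Z)$. Thus
$\Phi_*F^\nu\subset F^{\nu+1}$ for $\nu\ge2$. Now use $\CH^r_{AJ}(Z)=F^2$ and
$F^{r+1}=0$.
\end{proof}

\section{Main result}

We combine two classical devices. The first is to move a correspondence into
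good position with respect to a support; see \cite{AK} and \cite{Sch} for
related statements about coniveau in cohomology. The second is to factor the
low-degree cohomology of a variety through a linear section, as in \cite{Mu} and
\cite[\S1]{Vi}.

\begin{lemma}\label{MOV}
Let $T$ be smooth, projective and equidimensional. Let $\theta$ and $p$ be
correspondences of degree zero, from $T$ to $S$ and from $X$ to $X$. Then
$(\theta\otimes p)_*\N(T)\subset\N(S)$.
\end{lemma}

\begin{proof}
Let $z\in\CH^r_{E\times X}(T\times X)$, with $E$ nowhere dense and $[z]=0$. By
Chow's moving lemma \cite[\S11.4]{Fu}, represent $\theta$ by a cycle meeting
$E\times S$ properly. This cycle has dimension $\dim S$, so
$|\theta|\cap(E\times S)$ has smaller dimension, and its projection
$E'\subset S$ is closed and nowhere dense. By (F4), $\theta\otimes p$ induces
compatible maps
\[
\CH^r_{E\times X}(T\times X)\to\CH^r_{E'\times X}(S\times X),\qquad
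H^{2r}_{E\times X}(T\times X)\to H^{2r}_{E'\times X}(S\times X).
\]
The image $z'$ of $z$ therefore has $[z']=0$, and
$\ol{z'}=(\theta\otimes p)_*\ol z$.
\end{proof}

\begin{thm}\label{MT}
Under Assumptions~\ref{ASS}, the map
\[
\cl_{r,1}:\CH^r(X_\eta,1)\to\Gamma H^{2r-1}(X_\eta)(r)
\]
is onto for all smooth projective varieties $S$ and $X$ and all $r\ge1$.
\end{thm}

\begin{proof}
Represent a class in the target by $\alpha\in\Gamma H^{2r-1}(U\times X)(r)$,
where $U=S\setminus D$ is the complement of an ample divisor. By the K\"unneth
formula we may suppose that
\[
\alpha\in\Gamma\big(H^\ell(U)\otimes H^j(X)(r)\big),\qquad \ell+j=2r-1 .
\]
This group vanishes for $\ell=0$ by weights, and for $\ell>\dim S$ because $U$
is affine. So let $1\le\ell\le\dim S$. Choose $z$ as in
Proposition~\ref{RED}(a). By Proposition~\ref{RED}(b), it is enough to show that
$\ol z\in\N(S)$.

Let $i:Y\hookrightarrow S$ be a general linear section of dimension $\ell-1$, so
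that $Y$ is smooth and $D\cap Y$ is nowhere dense in $Y$. By the weak Lefschetz
theorem, $i^*:H^a(S)\to H^a(Y)$ is injective for $a\le\ell-1$. Semisimplicity
and the Hodge conjecture give a correspondence $\theta$ of degree zero from $Y$
to $S$ with
\[
\theta_*i^*=1\quad\text{on }H^a(S)\text{ for all }a\le\ell-1 .
\]
Let $p$ be any cycle on $X\times X$ inducing the K\"unneth projector onto
$H^j(X)$. Regarding $i^*$ as a correspondence from $S$ to $Y$, put
\[
\Phi=(\Delta_S-\theta\circ i^*)\otimes p .
\]
Then $\Phi$ kills $H^a(S)\otimes H^b(X)$ unless $a\ge\ell$ and $b=j$. In
particular it kills $H^k(S\times X)$ for $k\le2r-2$, and Lemma~\ref{NIL} gives
\begin{equation}\label{E1}
(\Phi_*)^r\,\ol z=0 .
\end{equation}

We next compute the two terms of $\Phi_*\ol z$ modulo $\N(S)$. The
correspondence $\Delta_S\otimes p$ acts by
$\pr_{13*}(\pr_{12}^*(-)\cdot\pr_{23}^*p)$, the projections being those of
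$S\times X\times X$. This operation preserves the support $D\times X$, and on
$H^*_{D\times X}(S\times X)=H^*_D(S)\otimes H^*(X)$ it is $1\otimes p_*$. It
therefore fixes $[z]=\partial\alpha$, which lies in
$H^{\ell+1}_D(S)\otimes H^j(X)(r)$. Hence
\begin{equation}\label{E2}
(\Delta_S\otimes p)_*\ol z-\ol z\in\N(S).
\end{equation}
The cycle $(i\times1)^*z$ is supported on $(D\cap Y)\times X$, and its class
with that support is
\[
(i\times1)^*\partial\alpha=\partial\big(\alpha|_{(U\cap Y)\times X}\big).
\]
This is zero: $U\cap Y$ is affine of dimension $\ell-1$, so $H^\ell(U\cap Y)=0$.
Thus $(i\times1)^*\ol z\in\N(Y)$, and Lemma~\ref{MOV} gives
\begin{equation}\label{E3}
\big((\theta\circ i^*)\otimes p\big)_*\ol z
=(\theta\otimes p)_*(i\times1)^*\ol z\in\N(S).
\end{equation}

By Lemma~\ref{MOV} with $T=S$, the operator $\Phi_*$ acts on the quotient
$\CH^r(S\times X)/\N(S)$. The image of $\ol z$ in this quotient is fixed by
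$\Phi_*$, by \eqref{E2} and \eqref{E3}, and is killed by a power of $\Phi_*$, by
\eqref{E1}. So it is zero, that is, $\ol z\in\N(S)$.
\end{proof}

Theorems 6.7 and 6.11 of \cite{dJLP} are the special cases (A) and (B) of
Theorem~\ref{MT}.

\begin{rmk}
When $X$ is a point, Theorem~\ref{MT} is due to Lewis \cite[Theorem~1.1]{Le2},
and was anticipated by Jannsen \cite[p.~227]{Ja2}. We have not used that result.
Lewis also proves the converse: given (i) and (ii) of Assumptions~\ref{ASS},
surjectivity for $X$ a point and all $S$ and $r$ implies (iii). So, given (i) and
(ii), assumption (iii) is necessary for Theorem~\ref{MT}, and for $m=1$ the
absolute conjecture of \cite[\S1, (S3)]{dJL} implies the relative one for all
products. We make no claim about $m>1$ or about non-constant families.
\end{rmk}

\end{document}
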